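\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\forb}{\mathrm{forb}}
\newcommand{\Av}{\mathrm{Avoid}}
\newcommand{\ncols}[1]{\| #1 \|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}

\title{Forbidding powers of a path -- the Anstee-Sali conjecture can fail by a factor of two in the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Anstee-Sali conjecture predicts $\forb(n,F)=\Theta(n^{X(F)-1})$, where $\forb(n,F)$ is the largest size of a set system on $n$ points without trace $F$ and $X(F)$ comes from product constructions. The known counterexamples exceed the predicted exponent by $1/2$. We prove that the true exponent is never more than twice the predicted one, and that the factor two is best possible: for every $p\ge3$ there is an explicit $F$ with $X(F)=p$ and $\forb(n,F)\ge n^{2p-O(\sqrt{p\log p})}$ for large $n$. Among subfamilies of products the error term is optimal up to a factor $\sqrt{\log p}$. We also find the exact order $\forb(n,\one_a\times I_s\times I_t)=\Theta(n^{a+(s+1)/2})$ for $t$ large in terms of $s$ and $a\ge s+t$, where the predicted exponent is $a+1$.
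\end{abstract}

\section{Introduction}
Call a (0,1)-matrix \emph{simple} if its columns are pairwise distinct. We identify a column with the set of rows in which it has a 1, so that simple matrices are set systems. The number of columns of $A$ is $\ncols{A}$. We write $F\prec A$, and call $F$ a \emph{configuration} in $A$, if some submatrix of $A$ equals $F$ after permuting rows and columns. For a family $\mathcal F$ of matrices, $\Av(n,\mathcal F)$ is the set of simple $n$-rowed matrices with no configuration from $\mathcal F$, and
$$\forb(n,\mathcal F)=\max\{\ncols{A}\,:\,A\in\Av(n,\mathcal F)\}.$$
We abbreviate $\forb(n,\{F\})$ to $\forb(n,F)$; see \cite{survey} for background. In bounds on $\forb$, implied constants may depend on every parameter except $n$.

The \emph{product} $A\times B$ of simple matrices has one column for each way of stacking a column of $A$ on a column of $B$, and $A^m$ is the product of $m$ copies of $A$. Let $I_h$ be the identity matrix, $I_h^c$ its complement, and $T_h$ the $h\times h$ matrix whose column $x$ is $\{1,\dots,x\}$. Let $K_k$ be the $k\times 2^k$ matrix of all possible columns and $\one_k$ the column of $k$ ones.

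\begin{defn}
$X(F)$ is the least $p\ge1$ such that, for large $h$, $F$ is a configuration in every product of $p$ factors taken from $I_h,I_h^c,T_h$.
\end{defn}

A product of $X(F)-1$ factors avoiding $F$ gives $\forb(n,F)=\Omega(n^{X(F)-1})$. Anstee and Sali proposed that nothing does better.

\begin{conj}\label{conj:AS}\cite{AS05}
Every $F$ satisfies $\forb(n,F)=\Theta(n^{X(F)-1})$.
\end{conj}

Anstee, Sali and Wu \cite{ASW} refuted this, building on an example of Wu. They showed that for $r\ge4$ the matrix $F=\one_{r-2}\times I_2\times I_2$, the $r$-extension of $C_4$, has $X(F)=r$ and $\forb(n,F)=\Theta(n^{r-1/2})$. To our knowledge no excess over the predicted exponent larger than $1/2$ was known. We determine the largest possible excess asymptotically. Let
$$Z=\begin{bmatrix}1&0&0\\1&1&0\\0&1&1\\0&0&1\end{bmatrix}$$
be the incidence matrix of the path with three edges. For $p\ge3$ write $p=2m+j$ with $j\in\{1,2\}$ and put $F_p=\one_j\times Z^m$.

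\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] Every (0,1)-matrix $F$ satisfies $\forb(n,F)=O(n^{2(X(F)-1)})$.
\item[(ii)] There is an absolute constant $C$ such that for every $p\ge3$ we have $X(F_p)=p$ and
$$\forb(n,F_p)=\Omega\big(n^{2p-C\sqrt{p\log p}}\big).$$
\end{enumerate}
\end{theorem}

So $\forb(n,F)$ is at most of the order of the square of its conjectured value, and no smaller power will do. Our second result gives exact orders of magnitude with arbitrarily large excess. It concerns extensions of $K_{s,t}$, whose incidence matrix is $I_s\times I_t$. For $s=2$ the exponent is the one found in \cite{ASW}.

\begin{theorem}\label{thm:Kst}
For every $s\ge2$ there is a $t_0\ge s$ such that for all $t\ge t_0$ and $a\ge s+t$ we have $X(\one_a\times I_s\times I_t)=a+2$ and
$$\forb(n,\one_a\times I_s\times I_t)=\Theta\big(n^{a+(s+1)/2}\big).$$
\end{theorem}

For a simple matrix $U$, let $\forb(U,F)$ be the largest number of columns of $U$ that together avoid $F$. As a replacement for Conjecture~\ref{conj:AS}, it is conjectured in \cite{ASW} that for every $F$ some product $U$ of a fixed number of factors $I,I^c,T$ of equal size, with $n$ rows in all, satisfies $\forb(n,F)=\Theta(\forb(U,F))$. Our constructions can be placed inside such products, and there the error term of Theorem~\ref{thm:main} is nearly optimal.

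\begin{theorem}\label{thm:prod}
There is an absolute constant $c>0$ with the following property. If $X(F)=p$ and $U$ is a product of a fixed number of factors taken from $I_n,I_n^c,T_n$, then
$$\forb(U,F)=O\big(n^{2p-c\sqrt p}\big).$$
\end{theorem}

Several ideas below come from earlier work. Theorem~\ref{thm:main}(i) is a short deduction from bounds of Sauer, Perles--Shelah and Vapnik--Chervonenkis, of F\"uredi (see \cite{survey} for both), and of Anstee and Fleming \cite{AF}; we reprove what we need. Random simplicial complexes were used to make traces small by Bukh and Goaoc \cite{BG}. Counting cliques was linked to forbidden traces by F\"uredi and Luo \cite{FL}, and to Tur\'an problems for complexes in \cite{CPS,AGLP}. The exponent $(s+1)/2$ is that of the number of cliques in $K_{s,t}$-free graphs \cite{AlSh,MYZ}. The construction for Theorem~\ref{thm:Kst} uses Bukh's random algebraic method \cite{Bukh}, and its linear code plays the role of the sums in Mubayi's construction \cite{Mubayi}.

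We first check the values of $X$.

\begin{proposition}\label{prop:X}
We have $X(F_p)=p$ for $p\ge3$, and $X(\one_a\times I_s\times I_t)=a+2$ for $a\ge s+t$.
\end{proposition}
\begin{proof}
The two matrices have columns with $p$ and $a+2$ ones respectively. Hence they do not occur in a product of fewer identity matrices, which gives the lower bounds.

Rows $1,3$ of $Z$ are complementary, and so are rows $2,4$. Thus $Z\prec I_2\times I_2$, and $Z$ occurs in any product of two factors from $\{I,I^c\}$. Rows $1,2$ of $Z$ are nested, and so are rows $3,4$, so $Z$ also occurs in $T\times T$. Among any $2m+j$ factors there are $m$ disjoint pairs, each consisting either of two $T$'s or of two factors from $\{I,I^c\}$. Each pair supplies a copy of $Z$ and each remaining factor supplies one row of $\one_j$. So $X(F_p)\le p$.

Now take $a+2$ factors. If all are identity matrices, their product contains $\one_a\times I_s\times I_t$. Otherwise one factor contains $\one_a$, and the other $a+1$ factors contain $K_{s+t}\succ I_s\times I_t$.
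\end{proof}

\section{Proof of the main theorem}
For the lower bound we use the cliques of a random $h$-uniform hypergraph with $h\approx\sqrt{m\log m}$. The point is that although $Z^m$ fits into few factors, the $h$-sets covered by its columns far outnumber the $h$-subsets of a set with $4m-8h$ elements.

\begin{proposition}\label{prop:lower}
Let $h=\lceil\sqrt{m\ln(4m+1)}\,\rceil$ and $r=4m-8h$, and suppose $r\ge h$. Then $\forb(n,Z^m)=\Omega(n^{r-1})$.
\end{proposition}
\begin{proof}
The $4m$ rows of $Z^m$ form $m$ blocks of four. Let $M$ be the $h$-uniform hypergraph on these rows whose edges are the $h$-sets meeting every block at most once. Every row of $Z$ contains a 1, so every edge of $M$ is a subset of a column of $Z^m$. The number of edges of $M$ is $e=4^h\binom mh$. With $b=\binom rh$ we have
$$\frac be=\prod_{i=0}^{h-1}\frac{r-i}{4m-4i}\le\Big(\frac{4m-8h}{4m-4h}\Big)^h\le\exp\Big(-\frac{h^2}{m}\Big)\le\frac1{4m+1},$$
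so $e-b\ge4mb$.

Let $\Gamma$ be the random $h$-uniform hypergraph on $[n]$ with edge probability $q=(2n^{4m})^{-1/(e-b)}$. The probability that $\Gamma$ contains a copy of $M$ is at most $n^{4m}q^e=q^b/2$. A given $r$-set is a clique of $\Gamma$ with probability $q^b$. So with probability at least $q^b/2$ it is a clique and $\Gamma$ is $M$-free. Moreover
$$q^b\ge(2n^{4m})^{-1/(4m)}\ge\frac1{2n}.$$
Summing over all $r$-sets, some $M$-free $\Gamma$ has at least $\binom nr/(4n)$ cliques of size $r$. Let $A$ have these cliques as its columns. If $Z^m\prec A$, then the image of each edge of $M$ lies in a clique and is therefore an edge of $\Gamma$. This is a copy of $M$, a contradiction.
\end{proof}

The upper bounds in this note rest on Standard Induction \cite{survey}, in the following form.

\begin{proposition}\label{prop:ind}
Let $\mathcal G$ be a family of simple matrices with $\forb(n,\mathcal G)=O(n^\alpha)$, where $\alpha\ge0$, and let $\mathcal G_u=\{K_u\times G:G\in\mathcal G\}$. Then $\forb(n,\mathcal G_u)=O(n^{u+\alpha})$.
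\end{proposition}
\begin{proof}
Let $u\ge1$ and $A\in\Av(n,\mathcal G_u)$. Delete the first row, and let $B$ be the simple matrix of those columns that now appear twice. Since $K_1\times B\prec A$, we have $B\in\Av(n-1,\mathcal G_{u-1})$, where $\mathcal G_0=\mathcal G$. The $\ncols A-\ncols B$ distinct columns that remain avoid $\mathcal G_u$. Hence
$$\forb(n,\mathcal G_u)\le\forb(n-1,\mathcal G_u)+\forb(n-1,\mathcal G_{u-1}),$$
and the claim follows by induction on $u$.
\end{proof}

In particular, if $F\prec K_u\times G$ for every $G\in\mathcal G$, then $\forb(n,F)=O(n^{u+\alpha})$. Let $\mathcal S_t$ be the family of all simple matrices with $t$ columns, so that $\forb(n,\mathcal S_t)<t$. If $F$ has $k$ rows and $t$ columns, then $F\prec K_k\times G$ for all $G\in\mathcal S_t$. If $F$ is simple, then $F\prec K_{k-1}\times K_1$, and $\forb(n,K_1)=1$. We recover the classical bounds
\begin{equation}\label{eq:classical}
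\forb(n,F)=O(n^k),\qquad\text{and}\qquad\forb(n,F)=O(n^{k-1})\ \text{ for simple }F.
\end{equation}

Up to row and column permutations, the simple $2\times3$ matrices are
$$P_1=\begin{bmatrix}0&1&0\\0&0&1\end{bmatrix},\qquad
P_2=\begin{bmatrix}1&0&1\\1&1&0\end{bmatrix},\qquad
P_3=\begin{bmatrix}0&1&1\\0&0&1\end{bmatrix}.$$
Put $\mathcal P=\{P_1,P_2,P_3\}$. Any three distinct columns remain distinct on some two rows, so $\forb(n,\mathcal P)\le2$.

\begin{proposition}\label{prop:pairs}
Let $F$ have $k$ rows and $t$ columns, and let $X(F)=p$.
\begin{enumerate}
\item[(a)] We have $k\le2p$, and $F$ is simple if $k\ge2p-1$.
\item[(b)] If $2J\le k-p+1$, then for all $Q_1,\dots,Q_J\in\mathcal P$ and $G\in\mathcal S_t$,
$$F\prec K_{k-2J}\times Q_1\times\dots\times Q_J\times G.$$
If $F$ is simple, the factor $G$ may be omitted.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix copies of $F$ in $I^p$, in $(I^c)^p$ and in $T^p$. The first two show that each column of $F$ has at most $p$ ones and at most $p$ zeros, so $k\le2p$. If $k\ge2p-1$, each column has exactly $p$ ones or exactly $p$ zeros. A column of $I^p$ is determined by its $p$ ones, and a column of $(I^c)^p$ by its $p$ zeros. So no column of $F$ is repeated, which proves (a).

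In each of the three copies, among any $p+1$ rows of $F$ some two lie in the same factor. On these two rows $F$ uses only columns of $P_1$, of $P_2$, or of $P_3$, respectively. As $k-2(J-1)\ge p+1$, we can greedily choose $J$ disjoint pairs of rows so that on the $i$th pair $F$ uses only columns of $Q_i$. After permuting rows, every column of $F$ is then a column of $K_{k-2J}\times Q_1\times\dots\times Q_J$. The factor $G$ supplies up to $t$ copies of each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $F$ have $k$ rows and let $X(F)=p$. If $k\le2p-1$, the bound $O(n^{2p-2})$ follows from (\ref{eq:classical}) and Proposition~\ref{prop:pairs}(a). Otherwise $k=2p$ and $F$ is simple. By Proposition~\ref{prop:pairs}(b), $F\prec K_{k-2}\times P$ for every $P\in\mathcal P$, and Proposition~\ref{prop:ind} gives $\forb(n,F)=O(n^{k-2})$.

(ii) Proposition~\ref{prop:X} gives $X(F_p)=p$. We have $Z^m\prec F_p$ and $4m\ge2p-4$. For large $p$, Proposition~\ref{prop:lower} therefore gives $\forb(n,F_p)=\Omega(n^{2p-8h-5})$ with $h=O(\sqrt{p\log p})$. The remaining values of $p$ are covered by enlarging $C$.
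\end{proof}

\section{Proof of the theorem on extensions of $K_{s,t}$}
For the lower bound we need the following consequence of the Lang--Weil estimate.

\begin{theorem}\label{thm:Bukh}\cite{Bukh}
For all $s$ and $D$ there is a constant $C_0$ such that the number of common zeros in $\F_q^s$ of any $s$ polynomials of degree at most $D$ is either at most $C_0$ or at least $q-C_0\sqrt q$.
\end{theorem}

We shall build an $(a+s)$-uniform hypergraph in which, for every $a$-set $K$, the pairs that lie in an edge together with $K$ form a $K_{s,t}$-free graph. An edge has $\binom{a+s}{a}$ such subsets $K$, but only $\binom s2$ equations will be needed to control all of them.

\begin{proposition}\label{prop:alg}
For every $s\ge2$ there is a $t_0$ such that for all $t\ge t_0$ and $a\ge1$,
$$\forb(n,\one_a\times I_s\times I_t)=\Omega\big(n^{a+(s+1)/2}\big).$$
\end{proposition}
\begin{proof}
Put $r=a+s$, $M=2s^2$ and $D=M+s$. Take $C_0$ from Theorem~\ref{thm:Bukh} and let $t_0>sC_0$. Let $q$ be a large prime. The vertex set is $[r]\times\F_q^s$, with \emph{parts} $\{i\}\times\F_q^s$.

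Let $V=V_1\oplus\dots\oplus V_r$, where each $V_i$ is an $\F_q$-space with one coordinate for each monomial of degree at most $D$ in $s$ variables. For a vertex $v=(i,x)$, let $e(v)\in V_i$ list the values of these monomials at $x$. Given at most $D+1$ distinct points of $\F_q^s$, a product of at most $D$ affine functions vanishes at all but any prescribed one of them. So any $D+1$ of the vectors $e(v)$ are linearly independent. Let $\varphi$ be a uniformly random alternating bilinear form on $V$. If $w_1,\dots,w_N$ are linearly independent, then the values $\varphi(w_i,w_j)$, $i<j$, are independent and uniform in $\F_q$.

A \emph{transversal} is a set $R=\{v_1,\dots,v_r\}$ with $v_i$ in part $i$. We attach to it the $s$-dimensional space
$$W(R)=\Big\{\sum_{i=1}^rf(i)e(v_i)\,:\,f\in\F_q[z],\ \deg f<s\Big\}.$$
Call $R$ \emph{isotropic} if $\varphi$ vanishes on $W(R)\times W(R)$. This has probability $q^{-\binom s2}$.

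A \emph{kernel} is a set $K$ of $a$ vertices in distinct parts. The $s$ parts that it misses are called \emph{free}. For a vertex $v$ in a free part $i$, let $f$ be the polynomial of degree $s-1$ that equals 1 at $i$ and 0 at the indices of the other free parts, and put
$$w_K(v)=e(v)+\sum_{(j,y)\in K}f(j)\,e(j,y).$$
The projection of $w_K(v)$ to the summands of the free parts is $e(v)$. Hence for fixed $K$ any $D+1$ of the vectors $w_K(v)$ are linearly independent. Also $w_K(v)\in W(R)$ whenever $K\cup\{v\}\subseteq R$. Therefore
\begin{equation}\label{eq:link}
\varphi(w_K(v),w_K(v'))=0\quad\text{if $K\cup\{v,v'\}$ lies in an isotropic transversal.}
\end{equation}

Call $K$ \emph{bad} if there are distinct vertices $u_1,\dots,u_s$ in free parts and a free part $i$ such that
$$Y=\{x\in\F_q^s:\varphi(w_K(u_\ell),w_K(i,x))=0\text{ for }\ell=1,\dots,s\}$$
has more than $C_0$ elements. Fix $K$, the $u_\ell$ and $i$. Let $\nu$ count the ordered $M$-tuples of distinct $x\in Y$ with $(i,x)\notin\{u_1,\dots,u_s\}$. By linear independence, each candidate tuple is counted with probability $q^{-sM}$, so $\E\nu\le1$. The set $Y$ is defined by $s$ polynomials of degree at most $D$ in $x$. So by Theorem~\ref{thm:Bukh}, $|Y|>C_0$ forces $\nu\ge(q/2)^M$ for large $q$. Markov's inequality and a union bound give
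$$\Pr[K\text{ is bad}]\le s(sq^s)^s(2/q)^M=O(q^{-s^2}).$$

Let the columns of $A$ be the isotropic transversals that contain no bad kernel. A transversal contains $\binom ra$ kernels, so for large $q$ it is a column with probability at least $q^{-\binom s2}/2$. Fix $\varphi$ with $\ncols A\ge q^{sr-\binom s2}/2$.

Suppose $\one_a\times I_s\times I_t\prec A$. The rows of $\one_a$ form a kernel $K$ which is not bad, and the other $s+t$ rows lie in free parts. Let $u_1,\dots,u_s$ be the rows of $I_s$. More than $C_0$ rows of $I_t$ lie in a single free part $i$. By (\ref{eq:link}) they give more than $C_0$ elements of $Y$, a contradiction.

Finally, by Bertrand's postulate we can choose $q=\Theta(n^{1/s})$ with $rq^s\le n$. Adding zero rows creates no copy of the forbidden matrix, and $\ncols A=\Omega(n^{r-(s-1)/2})=\Omega(n^{a+(s+1)/2})$.
\end{proof}

For the upper bound we pass to \emph{down-sets}, that is, set systems closed under taking subsets. Their members are called \emph{faces}. Let $A|_W$ be the simple matrix of the distinct restrictions of the columns of $A$ to a row set $W$. We use Pajor's theorem \cite{Pajor}: if $A$ is simple, then at least $\ncols A$ row sets $\sigma$ are \emph{shattered}, meaning that $A|_\sigma=K_{|\sigma|}$. Random restrictions were applied to forbidden traces in a similar spirit in \cite{Wu}.

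\begin{proposition}\label{prop:down}
If $A$ is simple and has at most $w$ ones in each column, then for some $W$ the columns of $A|_W$ include a down-set with at least $2^{-w2^w}\ncols A$ faces.
\end{proposition}
\begin{proof}
Put each row into $W$ independently with probability $1/2$. The sets $\sigma\subseteq W$ all of whose subsets are columns of $A|_W$ form a down-set $\Delta$. Let $\sigma$ be shattered by $A$, so that $|\sigma|\le w$. Choose $2^{|\sigma|}$ columns that shatter it. Their union $\tau$ contains $\sigma$ and has at most $w2^w$ elements. If $W\cap\tau=\sigma$, then $\sigma\in\Delta$. So $\Pr[\sigma\in\Delta]\ge2^{-w2^w}$, and Pajor's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kst}]
In view of Propositions~\ref{prop:X} and~\ref{prop:alg}, only the upper bound remains. Let $F=\one_a\times I_s\times I_t$ and $\mathcal G=\{I_s\times I_t,\one_{s+t}\}$. Clearly $F\prec K_a\times I_s\times I_t$. Also $F\prec K_a\times\one_{s+t}$, because $a\ge s+t$ and $F$ stays simple when $s+t$ rows of ones are removed. By Proposition~\ref{prop:ind} it suffices to show $\forb(n,\mathcal G)=O(n^{(s+1)/2})$.

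If $A\in\Av(n,\mathcal G)$, then its columns have fewer than $s+t$ ones. Proposition~\ref{prop:down} gives a down-set $\Delta\prec A$ with $\Omega(\ncols A)$ faces. The faces of size two form a $K_{s,t}$-free graph, and every face is a clique of this graph.

It remains to recall why a $K_{s,t}$-free graph on $n$ vertices has $O(n^{(s+1)/2})$ cliques in total; compare \cite{AlSh}. For $s=1$ the degrees are bounded. For $s\ge2$, every subgraph has a vertex of degree $O(n^{1-1/s})$ by the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}. So the vertices can be ordered so that each has $O(n^{1-1/s})$ later neighbours. These neighbours span a $K_{s-1,t}$-free graph. By induction on $s$, each vertex is the first vertex of $O((n^{1-1/s})^{s/2})=O(n^{(s-1)/2})$ cliques.
\end{proof}

\section{Proof of the theorem on products}
The main step concerns down-sets. We use the doubling argument of Erd\H{o}s \cite{Erdos}, except that a coin decides whether each vertex is doubled or discarded. On average this costs nothing, while the number of vertices fluctuates by about the square root of the number of steps.

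\begin{proposition}\label{prop:walk}
Let $g,J,\kappa,t$ be positive integers with $20(g+1)\le\sqrt J$ and $\kappa\ge3J$. A down-set $\Delta$ on $n$ points that avoids
$$Q=K_{\kappa-2J}\times P_1^J\times I_t$$
has $O(n^{\kappa-g})$ faces.
\end{proposition}
\begin{proof}
Let $f_i$ be the number of faces of size $i$, and put $d=\kappa-g\ge2J$. Since $Q\prec K_\kappa\times I_t$, a face of size $\kappa$ can be extended by fewer than $t$ points, so it lies in at most $2^t$ faces. Together with $f_{i+1}\le nf_i$ this gives $|\Delta|=O(n^{d-1}+n^gf_d)$. It is thus enough to derive a contradiction from $f_d>n^{d-g}$ for large $n$.

For $\x\in\{0,1,2\}^d$ put $|\x|=\sum x_i$. Let $N(\x)$ be the number of ways to choose $d$ disjoint ordered lists of distinct points, of lengths $x_1,\dots,x_d$, such that every set consisting of at most one point from each list is a face. When $N(\x)>0$, put
$$\delta(\x)=|\x|-\log_nN(\x)\ge0.$$
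By assumption $\delta(1,\dots,1)\le g$.

Suppose $N(\x)>0$ and $x_i=1$. Let $\x^-$ and $\x^+$ be obtained by changing $x_i$ to 0 and to 2. For a choice $Y$ counted by $N(\x^-)$, let $L(Y)$ be the number of points that can be added to it as the $i$th list. Then
$$N(\x)=\sum_YL(Y),\qquad N(\x^+)=\sum_YL(Y)(L(Y)-1).$$
Call $i$ \emph{sparse} in $\x$ if the average of $L(Y)$ is less than $\sqrt n$. Equivalently,
\begin{equation}\label{eq:sparse}
\delta(\x^-)<\delta(\x)-\tfrac12.
\end{equation}
If $i$ is not sparse, convexity gives $N(\x^+)\ge N(\x)^2/(2N(\x^-))>0$, that is,
\begin{equation}\label{eq:convex}
\delta(\x^+)+\delta(\x^-)\le2\delta(\x)+\log_n2.
\end{equation}

Let $\xi_1,\dots,\xi_J$ be independent uniform signs with sum $S$. Start from $\x=(1,\dots,1)$ and treat the coordinates $i=1,\dots,J$ in turn. If $i$ is sparse, replace $\x$ by $\x^-$. Otherwise replace $\x$ by $\x^+$ or $\x^-$ according to the sign $\xi_i$. Let $\rho$ count the sparse steps so far, and put $\Phi=\delta(\x)+\rho/2\ge0$. By (\ref{eq:sparse}) and (\ref{eq:convex}), each step increases $\E\Phi$ by at most $\log_n2$. So for large $n$ the final values satisfy
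$$\E\Phi\le g+1,\qquad|\x|\ge d+S-2\rho.$$
As $\E S^2=J$ and $\E S^4\le3J^2$, H\"older's inequality gives $\E|S|\ge\sqrt{J/3}$. By symmetry $\E\max(S,0)\ge\sqrt J/4\ge5(g+1)$. Hence $\max(S,0)-4\Phi$ has expectation at least $g+1$, and we may fix an outcome with
$$S\ge4\Phi+g+1.$$

Let $\x$ be the final vector of this outcome and $\delta_0=\delta(\x)$. Note that $2\delta_0\le2\Phi\le J/2$, and that at least $J$ coordinates are untouched. Go through these in order, setting each to zero as long as it is sparse in the current vector. By (\ref{eq:sparse}) this happens at most $2\delta_0$ times, so we reach a coordinate that is not sparse. For this coordinate some $Y$ has $L(Y)\ge\sqrt n\ge t$. The number of points in $Y$ is at least
$$d+S-2\rho-2\delta_0-1\ge d+S-4\Phi-1\ge\kappa.$$
So $Y$ consists of $j\le J$ lists of length two and $u$ lists of length one, with $u+2j\ge\kappa$. Together with $t$ of the points counted by $L(Y)$, they show that $K_u\times P_1^j\times I_t\prec\Delta$. Since $P_1\prec K_2$, we obtain $Q\prec\Delta$, a contradiction.
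\end{proof}

A triangular factor can either be discarded or be made to supply two rows at the cost of one power of $n$.

\begin{proposition}\label{prop:T}
Let $A$ consist of columns of $T_n\times U'$, where $U'$ is simple. There is a set $B$ of columns of $U'$ such that either $B\prec A$ and $\ncols B\ge\ncols A/4$, or $P_3\times B\prec A$ and $\ncols B\ge\ncols A/(2n)$.
\end{proposition}
\begin{proof}
Write the columns of $A$ as pairs $(x,\omega)$, with $x\in[n]$ and $\omega$ a column of $U'$. Let $B_0$ be the set of $\omega$ that occur. For $y\in[n]$, let $B_y$ be the set of $\omega$ such that $A$ has columns $(x,\omega),(y,\omega),(z,\omega)$ for some $x<y<z$. Then
$$\ncols A\le2\ncols{B_0}+\sum_{y=1}^n\ncols{B_y}.$$
Clearly $B_0\prec A$. If $B_y$ is nonempty, rows $y$ and $y+1$ of $T_n$ show that $P_3\times B_y\prec A$. One of $B_0,\dots,B_n$ is therefore as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
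Let $F$ have $k$ rows and $t$ columns. Theorem~\ref{thm:main}(i) covers bounded $p$ if $c$ is small, and (\ref{eq:classical}) covers $k\le3p/2$. So let $p$ be large and $k>3p/2$. Put
$$J=\lfloor p/8\rfloor,\qquad g=\lfloor\sqrt J/20\rfloor-1.$$
Then $g\ge\sqrt p/60$ and $2(J+g)\le k-p$, so Proposition~\ref{prop:pairs}(b) applies with up to $J+g$ pairs. Let $A$ be a set of columns of $U$ that avoids $F$. Since $k\le2p$, it suffices to prove $\ncols A=O(n^{k-g})$.

Apply Proposition~\ref{prop:T} to the triangular factors one at a time, stopping if the second alternative has occurred $g$ times. We obtain $i\le g$ and a simple matrix $B$ with
$$P_3^i\times B\prec A,\qquad\ncols A=O(n^i\ncols B),$$
where either $i=g$ or $B$ consists of columns of a product of factors $I_n$ and $I_n^c$.

If $i=g$, Proposition~\ref{prop:pairs}(b) shows that $B$ avoids $K_{k-2g}\times G$ for every $G\in\mathcal S_t$. By Proposition~\ref{prop:ind}, $\ncols B=O(n^{k-2g})$, as required.

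If $i<g$, put $\kappa=k-2i\ge3J$, and let $B^*$ arise from $B$ by complementing the rows of the factors $I_n^c$. We claim that $B^*$ avoids $Q=K_{\kappa-2J}\times P_1^J\times I_t$. Indeed, complementing rows preserves $K_{\kappa-2J}$, turns $P_1$ into a member of $\mathcal P$, and turns $I_t$ into a member of $\mathcal S_t$. So $Q\prec B^*$ would give $F\prec P_3^i\times B\prec A$, by Proposition~\ref{prop:pairs}(b) with $i+J$ pairs. The columns of $B^*$ have a bounded number of ones, so Propositions~\ref{prop:down} and~\ref{prop:walk} give $\ncols B=O(n^{\kappa-g})$. Hence $\ncols A=O(n^{k-i-g})$.
\end{proof}

\section{Remark}
Let
$$\beta(p)=\sup_{F:\,X(F)=p}\ \limsup_{n\to\infty}\frac{\log\forb(n,F)}{\log n}.$$
Conjecture~\ref{conj:AS} predicted $\beta(p)=p-1$, while Theorem~\ref{thm:main} shows that
$$2p-O(\sqrt{p\log p})\le\beta(p)\le2p-2.$$
This settles the leading term but not the second one.

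The matrix built in Proposition~\ref{prop:lower} is $r$-uniform, so after a random partition of its rows into $r$ classes a constant fraction of its columns lie in a product of $r$ identity matrices. Together with Theorem~\ref{thm:prod}, this shows that the analogue of $\beta(p)$ for subfamilies of products is $2p-p^{1/2+o(1)}$. We have not proved the upper bound of Theorem~\ref{thm:prod} for arbitrary simple matrices. The product structure is what lets us reach columns with a bounded number of ones, where Proposition~\ref{prop:down} applies. The following statement would be a consequence of the revised conjecture of \cite{ASW}.

\begin{conj}
As $p\to\infty$, $\beta(p)=2p-p^{1/2+o(1)}$.
\end{conj}

\section{AI-assistant disclosure}
The arguments and the text of this note were produced by an AI system. They have not been refereed or formally verified.

\begin{thebibliography}{99}
\bibitem{AlSh} N. Alon and C. Shikhelman, Many $T$ copies in $H$-free graphs, \emph{J. Combin. Theory Ser. B} 121 (2016), 146--172.
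\bibitem{AF} R.P. Anstee and B. Fleming, Two refinements of the bound of Sauer, Perles and Shelah, and of Vapnik and Chervonenkis, \emph{Discrete Math.} 310 (2010), 3318--3323.
\bibitem{AS05} R.P. Anstee and A. Sali, Small forbidden configurations IV: The 3 rowed case, \emph{Combinatorica} 25 (2005), 503--518.
\bibitem{survey} R.P. Anstee and A. Sali, A survey of forbidden configuration results, \emph{Electron. J. Combin.}, Dynamic Survey DS20.
\bibitem{ASW} R.P. Anstee, A. Sali and P. Wu, Forbidding $r$-extension of $C_4$ -- a counterexample of the Anstee-Sali conjecture, arXiv:2608.07646 (2026).
\bibitem{AGLP} M. Axenovich, D. Gerbner, D. Liu and B. Patk\'os, Tur\'an problems for simplicial complexes, arXiv:2508.12763 (2025).
\bibitem{Bukh} B. Bukh, Random algebraic construction of extremal graphs, \emph{Bull. Lond. Math. Soc.} 47 (2015), 939--945.
\bibitem{BG} B. Bukh and X. Goaoc, Shatter functions with polynomial growth rates, \emph{SIAM J. Discrete Math.} 33 (2019), 784--794.
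\bibitem{CPS} D. Conlon, S. Piga and B. Sch\"ulke, Simplicial Tur\'an problems, arXiv:2310.01822 (2023).
\bibitem{Erdos} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.
\bibitem{FL} Z. F\"uredi and R. Luo, Induced Tur\'an problems and traces of hypergraphs, \emph{European J. Combin.} 111 (2023), 103692.
\bibitem{KST} T. K\H{o}v\'ari, V.T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.
\bibitem{MYZ} J. Ma, X. Yuan and M. Zhang, Some extremal results on complete degenerate hypergraphs, \emph{J. Combin. Theory Ser. A} 154 (2018), 598--609.
\bibitem{Mubayi} D. Mubayi, Some exact results and new asymptotics for hypergraph Tur\'an numbers, \emph{Combin. Probab. Comput.} 11 (2002), 299--309.
\bibitem{Pajor} A. Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}, Hermann, Paris, 1985.
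\bibitem{Wu} P. Wu, Polynomial-in-$r$ bounds for forbidden traces of uniform hypergraphs, arXiv:2610.08151 (2026).
\end{thebibliography}

\end{document}
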